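# Exact power laws and their range of validity in a comprehensive weighted evolving network model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted networks are commonly characterized by their degree, weight and strength distributions. Li and Chen proposed a model that mixes preferential and random attachment with preferential and random strengthening. Their simulations indicated three power laws, with drooping heads and widely scattered tails. We solve this model rigorously. We obtain the three limiting distributions with their exponents and amplitudes. The strength distribution has two power-law phases, separated by a critical surface on which a logarithmic factor appears. At the simulated parameters the exponents are $14/3$, $39/14$ and $39/14$, rather than the reported $2.8$, $3$ and $2.1$. We also find exactly how far a finite network follows these laws. A histogram entry follows its prediction if and only if the predicted count diverges, and at the threshold the scatter is Poissonian. Cumulative counts follow the laws at every scale below that of the maximum.

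---

In collaboration, transport and communication networks, connections differ greatly in intensity. Such systems are described by the degree $k$ of a node, the weight $w$ of a link, and the strength $s$ of a node, which is the total weight of its links. All three are often broadly distributed [1]. Growth with preferential attachment explains power-law degrees [2], and many weighted extensions have been proposed.

In the models of [3,4] the strength of a node grows in proportion to its degree. Rigorous limiting distributions for related models are given in [5,6]. Dorogovtsev and Mendes [4] found the rule $\gamma_s=\min(\gamma_k,\gamma_w)$ for the exponents when weights are assigned independently to the links. The closest earlier analysis is that of Bianconi [7], who let attachment and strengthening act separately and purely preferentially. Her mean-field calculation predicts $s\propto k$, $s\propto k\ln k$ or $s\propto k^\theta$ with $\theta>1$, according to the ratio of the two rates. It does not give the strength distribution. For finite networks, Brightwell and Luczak [8] proved concentration of the degree counts of the unweighted preferential attachment tree, over a range that is optimal up to logarithmic factors.

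Li and Chen [9] combined preferential and random versions of both mechanisms. They reported three power laws, a "droop-head" (small values lie below the power-law line) and a "heavy-tail" (the data scatter at large values). Their evidence was numerical, and we know of no later solution of the model. The main difficulty is the strength. It is not a Markov chain by itself, it sums weights of very different ages, and neighboring nodes can share a finite fraction of it. In this paper we determine its law, and we prove sharp finite-size results for all three quantities.

The model has parameters $0<\alpha<1$ and $0<\beta,\eta\le1$, and evolves as follows.

**Step 1.** The network begins as a complete graph on $m_0\ge2$ nodes with unit weights.

**Step 2.** Independently of the past, each step is a growth step with probability $\alpha$ and a strengthening step otherwise.

**Step 3.** In a growth step, a new node is joined to one old node by a link of weight 1. The old node is chosen proportionally to degree with probability $\beta$, and uniformly otherwise.

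**Step 4.** In a strengthening step, a pair of distinct nodes receives one unit of weight. The pair is chosen proportionally to its weight with probability $\eta$, and uniformly otherwise. If it was unlinked, a link of weight 1 is created.

The degree counts distinct neighbors. We measure time $t$ by the total weight, which is the number of steps plus $\binom{m_0}{2}$, and we observe the network at time $N$. Put

$$
b=(1-\alpha)\eta,\quad q=(1-\alpha)(1-\eta),\quad a=\frac{\alpha\beta}{2(1-b)},\quad c=1-\beta+\frac{2q}{\alpha},\quad \nu=1+\frac ca. \tag{1}
$$

Since $1-b=\alpha+q$, we have $0<a\le1/2$ and $0<b<1$. As in [9], the argument of $P$ indicates which distribution is meant.

**Theorem 1.** *Almost surely, the empirical degree, weight and strength distributions converge to probability distributions $P(k)$, $P(w)$ and $P(s)$. The first two are*

$$
P(k)=C_k\frac{\Gamma(k+\nu-1)}{\Gamma(k+\nu+1/a)},\qquad P(w)=C_w\frac{\Gamma(w)}{\Gamma(w+1+1/b)}, \tag{2}
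$$

*with $C_k=\Gamma(\nu+1/a)/(a\Gamma(\nu))$ and $C_w=\Gamma(1+1/b)/b$. The third is $P(s)=\sum_kP(k,s)$, where the limiting joint distribution vanishes unless $1\le k\le s$ and satisfies*

$$
(1+ak+c+bs)P(k,s)=(a(k-1)+c)P(k-1,s-1)+b(s-1)P(k,s-1)+\mathbf 1_{k=s=1}. \tag{3}
$$

*As $s\to\infty$,*

$$
P(s)\sim\begin{cases}
C_k\,(1-b/a)^{-1/a}\,s^{-1-1/a}, & b<a,\\
C_k\,(\ln s)^{1/a}\,s^{-1-1/a}, & b=a,\\
C_s\,s^{-1-1/b}, & b>a.
\end{cases} \tag{4}
$$

*Here $C_s=\mathbb E[W^{1/b}]/b$, where $W>0$ has all moments and*

$$
\mathbb E e^{-zW}=\frac1{1+z}\left(1+\frac ab\int_0^1\frac{z\,y^{-a/b}}{1+zy}\,dy\right)^{-\nu}. \tag{5}
$$

*The distributions $P(k)$ and $P(w)$ lie strictly below their asymptotes $C_kk^{-1-1/a}$ and $C_ww^{-1-1/b}$ at every point. If $b>a$, the same holds for $P(s)$, and for a constant $B>0$ given in the proof,*

$$
P(s)=C_ss^{-1-1/b}\left[1-(B+o(1))\,s^{-(1-a/b)}\right]. \tag{6}
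$$

The exponents are therefore

$$
\gamma_k=1+\frac{2[1-(1-\alpha)\eta]}{\alpha\beta},\qquad \gamma_w=1+\frac1{(1-\alpha)\eta},\qquad \gamma_s=\min(\gamma_k,\gamma_w). \tag{7}
$$

Always $\gamma_k\ge3$ and $\gamma_w>2$, and every such pair occurs with $\eta=1$. So the triple $(2.8,3,2.1)$ reported in [9] is not asymptotic for any choice of parameters.

The simulations in [9] used $\alpha=0.3$ and $\beta=\eta=0.8$. Then $a=3/11$, $b=14/25$ and $c=17/15$, so $\gamma_k=14/3$ and $\gamma_w=\gamma_s=39/14$. The discrepancy is consistent with the size of the droop. By (2), the logarithmic slope of $P(k)$ between $k=8$ and $k=9$ is only $-2.76$, and the correction in (6) decays only as $s^{-79/154}$.

To treat the three quantities together, call a node or link an *object*, and call its degree, weight or strength its *value*. Set

$$
(\lambda,\kappa)=(a,\alpha),\qquad (b,1-b),\qquad(\max(a,b),\alpha)
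$$

for degrees, weights and strengths respectively. The *critical case* is that of strengths with $a=b$. Put $g(\tau)=(1+a\tau)e^{a\tau}$ in the critical case and $g(\tau)=e^{\lambda\tau}$ otherwise. Let $M_N(x)$ be the number of objects of value $x$ at time $N$, and let $H(x)=\sum_{y\ge x}P(y)$.

**Theorem 2.** *For each of the three quantities, let $x=x_N$ be any sequence of positive integers and put $\mu=\kappa NP(x)$.*

*(a) $M_N(x)/\mu\to1$ in probability if and only if $\mu\to\infty$. If $\mu\to\mu_0\in(0,\infty)$, then for each fixed $p$ the counts $M_N(x),\dots,M_N(x+p)$ converge in distribution to independent Poisson variables of mean $\mu_0$.*

*(b) If $NH(x)\to\infty$, or equivalently $x=o(g(\ln N))$, then $\sum_{y\ge x}M_N(y)\big/(\kappa NH(x))\to1$ in probability.*

Outside the critical case, the scatter thus begins at values of order $N^{1/\gamma}$. Cumulative plots remain accurate for all $x=o(N^{1/(\gamma-1)})$. The next theorem, on the time evolution, shows that $g(\ln N)$ is the order of the maximum.

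**Theorem 3.** *Almost surely, the value of every object divided by $g(\ln t)$ has a finite positive limit. The same holds for the $r$-th largest value, for each fixed $r$. For every node, $s/k\to a/(a-b)$ if $b<a$, and $s/(k\ln k)\to1$ if $b=a$.*

*If $b>a$, list the weights $w_1,w_2,\dots$ at a node in order of creation. Then $(w_j/k^{b/a})_{j\ge1}$ converges almost surely in $\ell^1$. For the $i$-th node, the limit converges in distribution, as $i\to\infty$, to $(\xi_jU_j^{-b/a})_{j\ge1}$. Here $U_1$ is gamma distributed with shape $\nu$ and scale 1, the $U_{j+1}-U_j$ and $\xi_j$ are unit exponentials, and all these variables are independent.*

Thus the three regimes predicted in [7] do occur in this model, but the prefactor in $s\propto k^{b/a}$ remains random. For $\beta=\eta=1$ and $b>1/2$, the points $\xi_jU_j^{-2b}$ form a Poisson process with intensity proportional to $y^{-1-1/(2b)}dy$. The ranked limiting shares $w_j/s$ then have the Poisson–Dirichlet law $\mathrm{PD}(1/(2b),0)$ [10].

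We turn to the proofs. Below, $C$ denotes a constant that may change from line to line.

We first study an ideal node. Let $K$ be a pure birth process with $K(0)=1$ and rate $ak+c$ in state $k$, and let $\tau_j$ be the time at which it reaches $j$. Let $Y_1,Y_2,\dots$ be Yule processes with initial value 1 and rate $bw$ in state $w$, independent of each other and of $K$. Put

$$
S(\tau)=\sum_{j\le K(\tau)}Y_j(\tau-\tau_j).
$$

The pair $(K,S)$ is Markov. It moves from $(k,s)$ to $(k+1,s+1)$ at rate $ak+c$, and to $(k,s+1)$ at rate $bs$.

We use the classical representation [11]

$$
K(\tau)=1+\Pi\big(G(e^{a\tau}-1)\big), \tag{8}
$$

where $\Pi$ is a unit Poisson process and $G$ is an independent gamma variable of shape $\nu$. Indeed, given the path up to time $\tau$, the mean of $G$ is $(K(\tau)-1+\nu)e^{-a\tau}$, which gives the required rate. In particular $e^{-a\tau}K(\tau)\to G$. Likewise $e^{-b\tau}Y_j(\tau)\to\xi_j$, a unit exponential.

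Let $X$ denote $K$, $Y_1$ or $S$, extended by zero to negative times, and let $\sigma_x$ be its hitting time of $x$. For an independent unit exponential $T$, define

$$
P(x)=\Pr(X(T)=x),\qquad H(x)=\mathbb Ee^{-\sigma_x},\qquad V_x=e^{-\sigma_x}/H(x).
$$

We will identify this $P$ with the limit in Theorem 1.

**Lemma 1.** *The variable $X^*=\sup_{\tau\ge0}X(\tau)/g(\tau)$ has all moments, and $X(\tau)/g(\tau)\to W_X$ almost surely. For $X=S$ the limit is $G/(1-b/a)$ if $b<a$, is $G$ if $b=a$, and is $W=\sum_j\xi_je^{-b\tau_j}$ if $b>a$. With $L(x)=1+\ln x$ in the critical case and $L=1$ otherwise,*

$$
H(x)\sim\mathbb E[W_X^{1/\lambda}]\,(L(x)/x)^{1/\lambda},\qquad P(x)\sim\frac{H(x)}{\lambda x}. \tag{9}
$$

*Moreover, $V^*=\sup_xV_x$ has all moments, and $V_x$ converges almost surely to a variable $V$ with mean 1 and no atoms.*

*Proof.* By Doob's inequality, $K^*=\sup e^{-a\tau}K(\tau)$ and $Y_j^*=\sup e^{-b\tau}Y_j(\tau)$ have all moments. The same inequality for the reverse martingale of averages shows this for $\bar Y=\sup_nn^{-1}\sum_{j\le n}Y_j^*$. Since $e^{-a\tau_j}\le K^*/j$, summation by parts gives

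$$
S(\tau)\le e^{b\tau}(K^*)^{b/a}\sum_{j\le K(\tau)}Y_j^*j^{-b/a}\le\bar Ye^{b\tau}(K^*)^{b/a}\sum_{j\le K^*e^{a\tau}}j^{-b/a}. \tag{10}
$$

Estimating the last sum proves the moment bound in all three regimes. For $b>a$ it also gives $e^{-b\tau}S(\tau)\to W$ by dominated convergence.

For $b\le a$, condition on $K$. Then $S(\tau)$ has mean $\sum_{j\le K(\tau)}e^{b(\tau-\tau_j)}$ and variance at most $\sum_{j\le K(\tau)}e^{2b(\tau-\tau_j)}$. Since $e^{a\tau_j}\sim j/G$, the mean is asymptotic to $W_Sg(\tau)$, and the variance divided by the squared mean is $O(\tau^{-2})$. Chebyshev's inequality and Borel–Cantelli give convergence along every grid $h\mathbb N$. Monotonicity of $S$, with $h\downarrow0$, extends it to all times.

From $X(\sigma_x)=x$ we now get

$$
e^{-\lambda\sigma_x}\sim W_XL(x)/x,\qquad e^{-\lambda\sigma_x}\le X^*L(x)/x.
$$

For the inequality in the critical case, treat $a\sigma_x\le\ln x$ and $a\sigma_x>\ln x$ separately. Dominated convergence gives the claims on $H$ and $V_x$, with $V=W_X^{1/\lambda}/\mathbb EW_X^{1/\lambda}$. The law of $W_X$ has no atoms, since $W_X$ is a multiple of a gamma variable or has the independent summand $\xi_1$.

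Finally, let $\rho_x$ be the total jump rate at time $\sigma_x$. Then

$$
P(x)=\mathbb E\,\frac{e^{-\sigma_x}}{1+\rho_x}. \tag{11}
$$

We have $\min(a,b)x\le\rho_x\le Cx$ and $\rho_x/x\to\lambda$. For strengths the limit follows from $\rho_s=bs+aK(\sigma_s)+c$ and $K/S\to\max(1-b/a,0)$. Dominated convergence completes the proof of (9). ∎

Next we couple the network to ideal nodes. Let $n_t$ and $l_t$ be the numbers of nodes and links. Call $t$ *regular* if

$$
|n_t-\alpha t|+|l_t-(1-b)t|\le\sqrt t\,\ln t.
$$

This fails with probability $O(t^{-m})$ for every $m$. Indeed, Hoeffding's inequality controls the number of steps of each kind. It remains to count the uniformly chosen pairs that were already linked. There are at most $\sqrt t$ before time $\sqrt t$. Except with probability $O(t^{-m})$, all later times $j$ have $n_j\ge\alpha j/2$, and then such a choice has conditional probability $O(1/j)$. By the exponential Markov inequality, more than $\sqrt t$ of these occur with probability at most $t^Ce^{-\sqrt t}$.

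In the step after time $t$, a node of degree $k$ gains a link, and a link of weight $w$ gains a unit, with respective probabilities

$$
\frac{a_tk+c_t}{t},\qquad\frac{bw+d_t}{t}, \tag{12}
$$

where

$$
d_t=\frac{2qt}{n_t(n_t-1)},\qquad a_t=\frac{\alpha\beta t}{2l_t}-d_t,\qquad c_t=\frac{(\alpha(1-\beta)+2q)t}{n_t}.
$$

A given unlinked pair becomes linked with probability $d_t/t$. Put

$$
D_t=\frac{|a_t-a|+|c_t-c|+d_t}{a}+\frac{d_t}{b},\qquad \delta_t=\frac{\ln t}{\sqrt t}.
$$

At regular times, $d_t=O(1/t)$ and $D_t=O(\delta_t)$.

**Lemma 2.** *There are finite random variables $\Delta_u$, decreasing to zero, with $\Pr(\Delta_u>1)=O(u^{-m})$ for every $m$, such that the following holds. An object born at time $u$, with value $Z(t)$, has an associated copy of $X$, independent of the history up to its birth, with*

$$
X(\ln(t/u)-\Delta_u)\le Z(t)\le X(\ln(t/u)+\Delta_u),\qquad t\ge u. \tag{13}
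$$

*For the $i$-th and $i'$-th objects, $i\ne i'$, the copies can instead be chosen independent. Then (13) holds for both, unless they are nodes that at some time become linked.*

*Proof.* Let the step after time $t$ take an independent exponential duration of mean $1/t$, and let $\vartheta_t$ be the clock reading at time $t$. On this clock the intensities of the events in (12) are their numerators. They differ from the ideal rates by factors within $D_t$ of 1. Define

$$
\Delta_u=\sup_{t\ge t'\ge u}|\vartheta_t-\vartheta_{t'}-\ln(t/t')|+\sum_{t\ge u}D_t(\vartheta_{t+1}-\vartheta_t).
$$

By the Doob and Burkholder inequalities, the first term has $L^m$ norm $O(u^{-1/2})$. On the event that all $t\ge u$ are regular, the second has $L^m$ norm $O(\delta_u)$. This proves the claims on $\Delta_u$.

We use Meyer's theorem [12]. Counting processes with continuous compensators increasing to infinity, and with no common jumps, become independent unit Poisson processes when each is timed by its own compensator. Apply this, conditionally on the history up to birth, to the link arrivals at a node and to the weight increments of each of its links. Dividing the Poisson spacings by the ideal rates produces independent processes $K,Y_1,Y_2,\dots$ with

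$$
k(t)=K(r_0(t)),\qquad w_j(t)=Y_j(r_j(t)-\tau_j). \tag{14}
$$

Here $r_0$ integrates the rate factor of the degree. The clock $r_j$ follows $r_0$ until link $j$ appears, and then integrates the rate factor of that link. Hence $|r_j(t)-\ln(t/u)|\le\Delta_u$ for all $j\ge0$, and monotonicity gives (13). A single link is treated in the same way.

Two links never gain weight together, so their copies are independent. For two nodes, count only links to third nodes, which changes each intensity by at most $d_t$. If the two become linked, continue all their counters with independent auxiliary randomness. There are then no common jumps, and Meyer's theorem applies to both families together. ∎

For an initial node the construction is the same, with $K(0)=m_0-1$. This changes only the shape of $G$ and the number of links present at age zero.

**Proof of Theorem 1.** Let $ty_t$ be the number of nodes in state $(k,s)$, and put $\rho=ak+c+bs$. By (12),

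$$
y_{t+1}=y_t+\frac{I_t-(1+\rho)y_t+\zeta_{t+1}}{t+1},
$$

where the $\zeta_t$ are bounded martingale differences. By induction on $s$, and because $D_t\to0$, the term $I_t$ converges almost surely to $\alpha$ times the right side of (3). The series $\sum\zeta_{t+1}/(t+1)$ converges almost surely, so $y_t\to\lim I_t/(1+\rho)$. Since $n_t/t\to\alpha$, the fraction of nodes in state $(k,s)$ tends to the solution of (3).

Equation (3) is also the forward equation of $(K,S)$ integrated against $e^{-\tau}$. Its solution is therefore the law of $(K(T),S(T))$. This law has total mass one, so the marginals converge too.

New links appear with conditional probability tending to $1-b$, so the same argument gives the law of $Y_1(T)$ for the weights. For degrees and weights, (11) reads

$$
P(x)=\frac1{1+\rho_x}\prod_{j<x}\frac{\rho_j}{1+\rho_j},
$$

which is (2). Formula (4) follows from (9) and $\mathbb EG^{1/a}=aC_k$. Given $G$, the times $\tau_2,\tau_3,\dots$ form a Poisson process of intensity $Gae^{a\tau}d\tau$. Its Laplace functional, averaged over $G$ and written in the variable $y=e^{-b\tau}$, gives (5).

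For the droop-head, Bernoulli's inequality gives

$$
\frac{P(k+1)}{P(k)}=\frac{k+\nu-1}{k+\nu-1+\gamma_k}\ge\frac k{k+\gamma_k}>\Big(\frac k{k+1}\Big)^{\gamma_k}.
$$

So $k^{\gamma_k}P(k)$ increases strictly to $C_k$. The proof for weights is identical.

Now let $b>a$. Put $J(s)=\sum_k(ak+c)P(k,s)$ and $F(s)=\Gamma(s+1/b)/\Gamma(s)$. Then

$$
H(s+1)=\mathbb E\frac{\rho_se^{-\sigma_s}}{1+\rho_s}=bsP(s)+J(s).
$$

Together with $H(s)=H(s+1)+P(s)$, this gives

$$
F(s+1)H(s+1)-F(s)H(s)=\frac{F(s)J(s)}{bs}.
$$

Since $F(s)H(s)\to\mathbb EW^{1/b}$, we obtain

$$
bsP(s)=\frac1{F(s+1)}\Big(\mathbb EW^{1/b}-\sum_{j>s}\frac{F(j)J(j)}{bj}\Big)-J(s). \tag{15}
$$

Jensen's inequality for a gamma variable gives $F(s+1)\ge s^{1/b}$. Hence $P(s)<C_ss^{-1-1/b}$ for every $s$.

Dominated convergence, as in (11), gives

$$
J(s)\sim\frac ab\,\mathbb E[GW^{(1-a)/b}]\,s^{-1-(1-a)/b}.
$$

Substituting this and $F(s)=s^{1/b}(1+O(1/s))$ into (15) proves (6), with

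$$
B=\frac ab\Big(1+\frac1{b-a}\Big)\frac{\mathbb E[GW^{(1-a)/b}]}{\mathbb E[W^{1/b}]}.\qquad∎
$$

In both parts of Theorem 2, bounded $x$ is covered by Theorem 1. By passing to subsequences we may assume $x\to\infty$. Put $u_*=NH(x)$, which is the typical birth time of an object of value $x$.

**Proof of Theorem 2(a).** It suffices to prove the law of large numbers and the Poisson limit. The "only if" statement then follows along subsequences, since for $\mu\to0$ an integer divided by $\mu$ cannot approach 1.

So assume $\liminf\mu>0$. By (9),

$$
x\le N^{\lambda/(1+\lambda)+o(1)},\qquad u_*\ge N^{\lambda/(1+\lambda)-o(1)},\qquad u_*/x\asymp\mu.
$$

As $\lambda<1$, we can fix $\varepsilon>0$ so small that $u_0=\lceil N^{4\varepsilon}\rceil$ satisfies

$$
x\le N^{1/2-2\varepsilon},\qquad u_0=o(u_*),\qquad u_0\big(x(u_0/N)^\lambda\big)^{1/2}\to0. \tag{16}
$$

Fix $A>1$ and call $[u_*/A,Au_*]$ the *window*. Fix $r$ and targets $x_1,\dots,x_r\in\{x,\dots,x+p\}$. We count ordered tuples of distinct objects that have these values at time $N$.

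*(i) Old objects and fast growth are negligible.* The function $f(j)=\Gamma(j-m)/\Gamma(j)$ satisfies $f(j+1)=(1-m/j)f(j)$, and $f(j)\asymp j^{-m}$ for $j\ge2m\ge1$. Let $\lambda'=a$ for degrees, and $\lambda'=b$ for weights and strengths. At regular times, (12) shows that $Z$ increases with probability at least $\lambda'Z(1-C\delta_t)/t$. Iterating the resulting bound on the mean of $f(Z)$ gives, for $Z(t)\ge2m$,

$$
\Pr\big(Z(N)\le2x,\ [t,N]\text{ regular}\ \big|\ \text{history to }t\big)\le C_m\Big(\frac{x}{Z(t)}\Big)^m\Big(\frac tN\Big)^{m\lambda'}. \tag{17}
$$

Take $m=1/2$ and $t=u_0$, bounding strength below by degree when $a>b$. By (16), the expected number of objects born by time $u_0$ with $Z(N)\le2x$ tends to zero.

Call a later object *tame* if $Z(t)\le N^{-\varepsilon}\sqrt t$ at all times up to $N$. We claim that, for every $m$,

$$
\Pr(\text{not tame},\ Z(N)\le2x)=O(N^{-m}). \tag{18}
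$$

If $\lambda\le1/2$, then on $\{\Delta_{u_0}\le1\}$ inequality (13) gives $Z(t)\le CX^*N^{-2\varepsilon}\sqrt t\ln N$, and $X^*$ has all moments. If $\lambda>1/2$, then $\lambda=b$. Apply (17) at the first violation of tameness, when $Z(t)>N^{-\varepsilon}\sqrt t\ge N^\varepsilon$. The bound is at most $C_m(xN^{\varepsilon-1/2})^m\le C_mN^{-\varepsilon m}$. This proves (18). Both arguments also apply to the ideal process $X(\ln(t/u))$ with $u\ge u_0$.

*(ii) Comparison of histories.* Tag $r$ objects by prescribing their birth steps after $u_0$. Their *history* records the births and every step that changes a tagged value. For nodes it distinguishes new links to untagged nodes from new links between tagged nodes. For strengths it also distinguishes reinforcement of each link between tagged nodes from reinforcement of the remaining links of a given node, taken together.

In the corresponding ideal system, time $y$ is real, and an event of ideal rate $\rho$ occurs at rate $\rho/y$. Births, and links between tagged nodes, occur at prescribed times. Such a link counts in both degrees and carries one Yule process, which counts in both strengths. If it is created at a birth, it is the first link of the newborn.

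Consider a tame history, and let $R_t=O(N^{-\varepsilon}\sqrt t)$ be its total ideal rate. By (12), at regular times the following estimates hold whatever the rest of the network is:

- A recorded event of ideal rate $\rho$ has probability $(\rho/t)(1+O(\delta_t))$.
- While some tagged object is present, no recorded event occurs with probability $\exp(-R_t/t+O(R_t\delta_t/t))$.
- A prescribed birth that creates no link between tagged nodes has probability $\kappa(1+O(\delta_t))$.
- A prescribed birth attached to a tagged node of degree $k$ has probability at most $Ck/t$.
- Any other new link between tagged nodes has probability at most $C/t^2$.

From the first irregular time after $u_0$, we may generate the history by any rule that obeys these estimates. This alters its law by $O(N^{-m})$, which is negligible even after summing over the birth steps.

Multiply the one-step probabilities. Compare the product with the ideal density $\prod(\rho/y)\exp(-\int R_y\,dy/y)$, integrated over event times in the corresponding unit intervals. By tameness there are $O(N^{-\varepsilon}\sqrt t)$ events up to time $t$. The accumulated logarithmic error is therefore

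$$
O\Big(\sum_{\text{events}}\delta_t+\sum_{t\le N}\frac{R_t\delta_t}{t}\Big)=O(N^{-\varepsilon}\ln^2N).
$$

Give each birth time the measure $\kappa\,du$. Uniformly over tame histories without links between tagged nodes, the true probability is then $1+o(1)$ times the ideal measure. With such links, it is at most $C$ times the ideal measure, weighted by $k/u$ for a link made at a birth time $u$ and by $dy/y^2$ for any other link.

*(iii) Unlinked tuples.* Substitute $u=Ne^{-T}$. The ideal measure of one object with final value $x_i$ becomes $\kappa NP(x_i)\sim\mu$ times the law of $T$ and the path, given $X(T)=x_i$.

The mean sojourn at $x_i$ is $O(1/x)$, so by (9) this conditional law gives probability $O(1/A)$ to $u<u_*/A$. Since $T\ge\sigma_{x_i}$, the computation in (11) bounds the probability of $u>Au_*$ by $C\,\mathbb E[V^*;V^*>A/2]=O(1/A)$.

The comparison in (ii) omits ideal histories with two events in one unit interval. To bound these, condition also on the sequence of states visited. The sojourn times, with the last one ended by $T$, are then independent exponentials of rates $1+\rho$. Read backwards from $N$, each of the $r$ independent objects therefore has events, including its birth, at rate at most $CZ/y$. The probability that all are tame and some unit interval after $u_0$ contains two events is at most

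$$
C\sum_{t\le N}\big(N^{-\varepsilon}\sqrt t/t\big)^2=o(1).
$$

Combining these estimates with (18), the expected number of pairwise unlinked tuples born in the window is

$$
\mu^r\big(1+O(1/A)+o(1)\big). \tag{19}
$$

For weights this counts all tuples born in the window. The case $r=1$, together with (i), also shows that objects born outside the window contribute mean $\mu(O(1/A)+o(1))$.

*(iv) Linked tuples.* Fix the order of birth, the graph on the tagged nodes, and which of its links are made at births. After dropping the order constraints between different connected components, the upper bound in (ii) factorizes over components. An isolated node contributes $O(\mu)$.

Consider a component with $h\ge2$ nodes and $h'\ge h-1$ links. Call its oldest node 1, let $u\le Au_*$ be its birth time, and call another of its nodes 2. Write the other birth times as $uy$ with $1\le y\le A^2$, and the remaining link times as $uy$ with $y\ge1$.

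The change of variables and the link weights produce the factor $u^{h-1-h'}\le1$. What remains is a finite measure $\pi$ on the vector $\mathbf y$ of ratios, and a product of degrees. This product is bounded by the product $Q$ of the same degrees at time $A^2u$, whose moments are bounded uniformly in $\mathbf y$.

In logarithmic time measured from $u$, the law of the ideal system depends only on $\mathbf y$. With $\tau=\ln(N/u)$ we have $|du|\le Au_*\,d\tau$. The component thus contributes at most

$$
C_Au_*\int\pi(d\mathbf y)\,\mathbb E\Big[Q\int_0^\infty\mathbf 1\{X_1(\tau)=x_1,\ X_2(\tau)=x_2\}\,d\tau\Big].
$$

The inner integral is at most the sojourn of $X_1$ at $x_1$, which has $L^4$ norm $O(1/x)$. It vanishes outside the event $\mathcal E$ that both equalities hold at some common time. By Hölder's inequality the contribution is at most

$$
C_A\frac{u_*}{x}\int\pi(d\mathbf y)\Pr(\mathcal E)^{1/4}. \tag{20}
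$$

For fixed $\mathbf y$, the convergence proof in Lemma 1 is unaffected by finitely many prescribed links. So $X_1/X_2$ has an almost sure limit, and we claim that it differs from 1 almost surely. For degrees, and for strengths with $b\le a$, it is the ratio of the two degree limits, which are independent and have no atoms. For strengths with $b>a$, the first link of node 1 leads to an untagged node, because node 1 is the oldest in its component. That link adds to the numerator an exponential variable independent of everything else.

Since $x\to\infty$ and $x_1/x_2\to1$, it follows that $\Pr(\mathcal E)\to0$. By dominated convergence, (20) is $o(\mu)$. Hence all linked tuples together contribute $o(\mu^r)$.

These estimates hold for every fixed $A$ and $r$, so they hold for some $A=A_N\to\infty$. By (19), every mixed factorial moment of order $r$ of the window counts is then $(1+o(1))\mu^r$. The other objects contribute mean $o(\mu)$. If $\mu\to\infty$, Chebyshev's inequality gives the law of large numbers. If $\mu\to\mu_0$, the method of factorial moments gives the independent Poisson limits. ∎

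**Proof of Theorem 2(b).** Here $u_*\to\infty$. By (13), an object born at time $u$ satisfies

$$
u\le e^{-\Delta_u}u_*V_x\ \Longrightarrow\ Z(N)\ge x\ \Longrightarrow\ u\le e^{\Delta_u}u_*V_x. \tag{21}
$$

The $i$-th object is born at time $(1+o(1))i/\kappa$. Fix $A>2$ and consider $1/A\le i/(\kappa u_*)\le A$. Since $V_x\to V$ and $V$ has no atoms, the event $Z(N)\ge x$ differs from $V\ge i/(\kappa u_*)$ with probability $o(1)$, uniformly in this range.

Two nodes in this range are ever linked with probability $o(1)$, again uniformly. Indeed, by (13) the degree of the older one is bounded in probability when the younger is born. Later linking has probability $O(1/u_*)$, by summing $d_t/t$ over regular times.

By Lemma 2, the covariances of the indicators therefore tend uniformly to zero. The count in this range, divided by $\kappa u_*$, converges in probability to $\int_{1/A}^A\Pr(V\ge y)\,dy$. This integral tends to $\mathbb EV=1$ as $A\to\infty$.

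There are at most $\kappa u_*/A$ earlier objects. With probability tending to one, all later objects are born after $Au_*/2$ and have $\Delta_u\le1$. By (21), their expected contribution on this event is at most

$$
\sum_{u>Au_*/2}\Pr(eV^*\ge u/u_*)=O(u_*/A).
$$

Letting $A\to\infty$ completes the proof. ∎

**Proof of Theorem 3.** In (14), each $r_j(t)-\ln t$ converges, because $\Delta_u\to0$. This gives finite positive limits for $k(t)/t^a$ and $w_j(t)/t^b$. Also, $|r_j-r_0|\le2\Delta_{u'}$ for every link created at or after time $u'$.

Let $b\le a$. The finitely many links created before $u'$ contribute $O(t^b)=o(g(\ln t))$ to both the true and the ideal strength. Hence

$$
S(r_0-2\Delta_{u'})-O(t^b)\le s(t)\le S(r_0+2\Delta_{u'})+O(t^b).
$$

Letting $t\to\infty$ and then $u'\to\infty$ gives $s(t)\sim S(r_0(t))$. Lemma 1 now gives the limit of the strength and its relation to the degree.

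Let $b>a$, and put $U_j=Ge^{a\tau_j}$. By (8), these variables have the law stated in the theorem. By (14), $w_j/k^{b/a}$ converges to $\xi_jU_j^{-b/a}$ times a factor between $e^{-2b\Delta_u}$ and $e^{2b\Delta_u}$, where $u$ is the birth time of the node. The summable bound in (10) makes this convergence hold in $\ell^1$, which also gives the limit of the strength. The factors tend uniformly to 1 as $u\to\infty$, which gives the limit in distribution.

Finally, once $\Delta_u\le1$, inequality (13) shows that an object born at time $u$ has

$$
\sup_{t\ge u}Z(t)/g(\ln t)\le CX^*u^{-\lambda}.
$$

Since $X^*$ has all moments, Borel–Cantelli shows that this bound tends to zero along the sequence of objects. The normalized values therefore converge uniformly over all objects, and so do the ranked values. ∎

Several ingredients come from earlier work. The forms in (2) are those of Simon's model [13] and of attachment with initial attractiveness [14]. Continuous-time embeddings were used for individual and maximal degrees in [15]. The three growth rates in Lemma 1 are those of triangular urns [16]. Other branching processes observed at an exponential time were studied in [17]. To our knowledge, the local strength asymptotics (4)–(6), the sharp finite-size laws for strengths with shared links, and the limiting composition of a hub are new. Unlike [8], Theorem 2 loses no logarithmic factor in its range, but it gives no rate of convergence. The droop inequality for strengths is proved only for $b>a$, which includes the parameters simulated in [9].

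In summary, the three power laws of the Li–Chen model hold with the exponents (7), and the strength law carries the extra factor $(\ln s)^{1/a}$ when $a=b$. The droop-head belongs to the limiting distributions and does not disappear as the network grows. The scattered tail is a finite-size Poisson effect that begins exactly where the predicted counts become bounded. Cumulative counts follow the limiting laws at all scales below that of the largest hub.
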